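\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bmu}{\boldsymbol{\mu}}
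\newcommand{\z}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{Almost No Word Is Haar Distributed\\ on the Classical Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A primitive word in a free group induces the Haar measure on every compact group. Whether any other word does so on all the unitary groups is an open problem, and so are its orthogonal and symplectic versions. Puder and Shomroni observed that their conjecture on stable square length would settle all three.

We solve the problem for almost all words, in every rank $r\ge2$. Apart from a proportion $\exp(-c\ell^{1/7})$ of exceptions, a word of length $\ell$ induces the Haar measure on only finitely many classical groups, and the second moment of the trace is a witness. This moment is a rational function of the dimension $N$. Instead of expanding it at infinity, we show that it has a pole of order exactly $r-1$ at an explicit integer. The leading coefficient there is governed by a positive invariant of the Whitehead graph, of the type studied by Martin, Bouchet--Ghier and Panzer--Yeats. The only hypothesis on the word is that its subwords of length four are well distributed.
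\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a free group $\F$ of rank $r\ge2$ with a basis $B$. For $w\in\F$ and a compact group $G$, the \emph{$w$-measure} on $G$ is the law of $w$ evaluated at $r$ independent Haar-random elements. We write $\E_w$ for the corresponding expectation. If $w$ is primitive, that is, a member of some basis of $\F$, then the $w$-measure is the Haar measure. Puder and Parzanchevski \cite{PP} proved that the symmetric groups suffice for the converse. For the classical groups one has the following.

\begin{question}\label{q:main}
Suppose that $w$ induces the Haar measure on $\U(N)$ for all $N$. Must $w$ be primitive? What if $\U(N)$ is replaced by $\Or(N)$ or by $\Sp(N)$?
\end{question}

Puder and Shomroni \cite[\S1.3]{PS} record this as an open problem, and present it as an application of one of their main conjectures. For a non-trivial stable irreducible character $\chi=(\chi_N)$, let $\beta(w,\chi)$ be the exponent for which $\E_w[\chi_N]$ has order $(\dim\chi_N)^{-\beta(w,\chi)}$, with $\beta=\infty$ if the expectation eventually vanishes. Their Conjecture 1.4 says that in each of the three families, $\inf_\chi\beta(w,\chi)$ is the stable square length of $w$. By the work of Wilton \cite{W18,W22}, that number is finite for every non-primitive word.

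There has been much progress in bounding $|\E_w[\chi_N]|$ from above \cite{MP19,MP24,Br,MdlS,TS}. In particular, Ta Shma \cite{TS} recently showed that a generic word satisfies $\beta(w,\chi)\ge r-1$ for all non-trivial stable irreducible characters of the unitary groups. Question \ref{q:main} asks for a bound in the other direction, and here little is known. Magee and Puder \cite{MP19,MP24} expand trace moments in $1/N$ as sums over surfaces, but the coefficients have both signs and may cancel to all orders. For instance, $\E_{[x,y][x,z]}[\tr]=0$ on $\U(N)$ for $N\ge2$. Their theorem on stable commutator length does give non-vanishing. It applies, however, only to $w\in[\F,\F]$, where the determinant already shows that the $w$-measure on $\U(N)$ is not Haar. As far as we know, the words for which the literature excludes the Haar measure on $\U(N)$ or on $\Sp(N)$ form a set of density zero.

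Our main result excludes it for a set of density one.

\begin{thm}\label{thm:generic}
For every $r\ge2$ there is $c>0$ such that the following holds for all large $\ell$. All but a proportion $\exp(-c\ell^{1/7})$ of the cyclically reduced words $w\in\F$ of length $\ell$ satisfy
\[
\E_w\left[|\tr|^2\right]\ne1\qquad\text{on }\ \U(N),\ \mathrm{SU}(N),\ \Or(N),\ \mathrm{SO}(N)\ \text{ and }\ \Sp(N)
\]
for all sufficiently large $N$. In particular, such a word induces the Haar measure on only finitely many of these groups.
\end{thm}

We do not settle Question \ref{q:main} for every word. Section \ref{sec:open} explains where the argument stops.

\subsection{Poles of trace moments}

Theorem \ref{thm:generic} follows from a deterministic statement about tuples of words. We treat the unitary and orthogonal groups together, putting $\alpha=1$ in the first case and $\alpha=2$ in the second.

Let $W=(w_1,\ldots,w_t)$ be a tuple of non-trivial cyclically reduced words of total length $L$. When $\alpha=1$, call $W$ \emph{admissible} if every $a\in B$ occurs in $W$ as often as $a^{-1}$ does. When $\alpha=2$, require only that the number of occurrences of $a^{\pm1}$ be even. In both cases denote this number by $2n_a$, and put
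\[
m=\min_{a\in B}n_a,\qquad N_0=-\alpha(m-1).
\]
For large $N$, the expected value of $\tr(w_1)\cdots\tr(w_t)$ on $\U(N)$, respectively $\Or(N)$, agrees with a rational function $\T_W(N)$.

\begin{defn}
The \textbf{discrepancy} of $W$ is
\[
\Delta(W)=\max_u\left|\#_u(W)-\frac{L}{2r(2r-1)^3}\right|.
\]
Here $u$ runs over the reduced words of length four, and $\#_u(W)$ counts the occurrences of $u$ in the $w_i$, read cyclically.
\end{defn}

For a random word the discrepancy has order $\sqrt L$, so the next theorem leaves room to spare.

\begin{thm}\label{thm:pole}
For every $r\ge2$ there are $\varepsilon>0$ and $L_0$ with the following property. Let $W$ be an admissible tuple of total length $L\ge L_0$, all of whose words have length at least $L^{2/3}$. If $\Delta(W)\le\varepsilon L^{4/7}$, then $\T_W$ has a pole of order exactly $r-1$ at $N_0$.
\end{thm}

The proof also determines the leading Laurent coefficient up to a factor close to $1$; see \eqref{eq:final}. For a generic word $r$ is the primitivity rank $\pi(w)$ \cite{Pu}. Thus the number $\pi(w)-1$, which is a rate of decay for the symmetric groups, appears here as the order of a pole.

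\subsection{Further consequences}

\begin{cor}\label{cor:more}
Each of the following holds with probability tending to $1$ as $\ell\to\infty$. The words are chosen uniformly among the cyclically reduced words of length $\ell$.
\begin{enumerate}
\item Each of the families $\U(\bullet)$, $\Or(\bullet)$, $\Sp(\bullet)$ has a non-trivial stable irreducible character $\chi$ with $\beta(w,\chi)\le\frac12\ell(1+\log\ell)$. So the infima in \cite[Conj.~1.4]{PS} are finite.
\item If $\ell$ is even and $w$ is conditioned to lie in $[\F,\F]$, then $\E_w[\tr]\ne0$ on $\U(N)$ for all large $N$.
\item Two independent words induce different measures on $\U(N)$, on $\Or(N)$ and on $\Sp(N)$, for all large $N$.
\end{enumerate}
\end{cor}

\subsection{The idea of the proof}

It has been known since De Wit and 't Hooft \cite{DtH} that integrals over $\U(N)$, viewed as functions of $N$, have poles at integers. The Weingarten formula writes $\T_W$ as a sum over tuples of Young diagrams, with one diagram of size $n_a$ for each $a\in B$. Only diagrams whose first row has length at least $m$ contribute to the top pole at $N_0$.

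The term in which every diagram is a single row is a multiple of the circuit partition polynomial of the Whitehead graph of $W$, a polynomial that goes back to Martin and Las Vergnas \cite{LV}. The relevant number is its derivative at $N_0$. For regular undirected graphs this is, up to normalization, the \emph{Martin invariant}. It is positive exactly when the edge-connectivity equals the degree, as shown by Bouchet and Ghier \cite{BG} in degree four and by Panzer and Yeats \cite{PY} in general. We use their recursion to obtain positivity for graphs that may be irregular or directed.

The main difficulty is that the numbers $n_a$ differ from one another, typically by about $\sqrt L$. There are then many more terms, of both signs. They are expectations under a signed weighting of the transition systems of the Whitehead graph. We show that this weighting has controlled marginals as long as at most $n_a-m$ transitions are prescribed at each vertex $a^{\pm1}$, which is exactly the range required. We then write each additional term as an average of high-order finite differences of these marginals. The equidistribution of subwords makes the averages small.

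\subsection{Paper organization}

Section \ref{sec:prelim} recalls Whitehead graphs and the Weingarten formula. Section \ref{sec:martin} proves the positivity statement and the bound on marginals. The top Laurent coefficient of $\T_W$ is written down in \S\ref{sec:laurent}, and its error terms are estimated in \S\ref{sec:diff} and \S\ref{sec:cancel}. The results above are deduced in \S\ref{sec:proofs}, and \S\ref{sec:open} lists some open questions.

\subsection*{Notation}

We write $B^\pm=B\cup B^{-1}$ and $\Delta=\Delta(W)$. The letter $C$ denotes a positive constant that depends only on $r$ and may change from one occurrence to the next. Constants implicit in $O(\cdot)$ also depend only on $r$. The Specht module of a partition $\mu$ is $S^\mu$, and $2\mu=(2\mu_1,2\mu_2,\ldots)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Eulerian graphs and transitions}

Graphs are finite and may have loops and multiple edges. When $\alpha=1$, an \emph{Eulerian graph} is a directed graph whose in-degree equals its out-degree at every vertex. When $\alpha=2$, it is an undirected graph with even degrees. In both cases the number of half-edges at a vertex $h$ is denoted by $2n_h$. We do not require connectedness.

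A \emph{pair} at $h$ is a set of two half-edges at $h$, which for $\alpha=1$ must consist of a head and a tail. A \emph{transition} at $h$ is a partition of the half-edges at $h$ into pairs. A \emph{transition system} $\sigma=(\sigma_h)_h$ consists of one transition at every vertex. It decomposes the edges into closed trails, whose number we denote by $\cyc(\sigma)$. For a function $F$ on the transition systems of a given graph $\Hh$, put
\[
Z(F;N)=\sum_\sigma N^{\cyc(\sigma)}F(\sigma),\qquad J(\Hh;N)=Z(1;N).
\]
The polynomial $J(\Hh;N)$ is the \emph{circuit partition polynomial} of $\Hh$.

Let $\M_n$ be the set of transitions at a vertex with $2n$ half-edges, so that $|\M_n|\le(2n)^n$. It carries a transitive action of the group $\Sym_n$, which is $S_n\times S_n$ for $\alpha=1$ and $S_{2n}$ for $\alpha=2$.

\subsection{The Whitehead graph}

A \emph{position} is an occurrence of a letter in one of the words of $W$. Let $\Omega_a$ be the set of the $2n_a$ positions that carry $a^{\pm1}$. The \emph{Whitehead graph} $\G$ of $W$ has vertex set $B^\pm$. Whenever a position carrying $x$ is followed cyclically by a position carrying $y$, we draw an edge from $x$ to $y^{-1}$. Directions are forgotten when $\alpha=2$. Since the words are cyclically reduced, $\G$ has no loops.

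A position carrying $x$ owns two half-edges: a tail at $x$, on the edge to the next position, and a head at $x^{-1}$, on the edge from the previous position. In this way $\Omega_a$ is identified both with the half-edges at $a$ and with the half-edges at $a^{-1}$. If $W$ is admissible, then $\G$ is Eulerian. The transitions at $a$ and those at $a^{-1}$ are then the same set of matchings of $\Omega_a$.

The \emph{type} of a half-edge at $h$ is the vertex at the other end of its edge. It belongs to $B^\pm\setminus\{h\}$. The tail owned by a position has as its type the inverse of the next letter, and the head has as its type the previous letter.

\subsection{The Weingarten formula}

For $\sigma,\tau\in\M_n$, let $G_N(\sigma,\tau)$ be $N$ raised to the number of cycles in $\sigma\cup\tau$. We use the following standard facts; see \cite{CS,CM,ZJ}.

\begin{fact}\label{fact:wg}
As a representation of $\Sym_n$, we have $\mathbb{R}[\M_n]=\bigoplus_{\mu\vdash n}V_\mu$, where $V_\mu\cong S^\mu\boxtimes S^\mu$ if $\alpha=1$ and $V_\mu\cong S^{2\mu}$ if $\alpha=2$. The matrix $G_N$ acts on $V_\mu$ by the scalar
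\[
c_\mu(N)=\prod_{(i,j)\in\mu}\bigl(N+\alpha(j-1)-(i-1)\bigr).
\]
For large $N$, the Haar integral of a monomial of degree $2n$ in the matrix entries (half of them conjugated if $\alpha=1$) is $\sum G_N^{-1}(\sigma,\tau)$. The sum is over all $\sigma$ that match equal column indices and all $\tau$ that match equal row indices.
\end{fact}

Expand the traces, so that there is one summation index on each edge of $\G$. The column indices of the matrix $a$ then lie at the vertex $a$, and its row indices lie at $a^{-1}$. Hence, as in \cite{MP19,MP24},
\begin{equation}\label{eq:wg}
\T_W(N)=\sum_\sigma N^{\cyc(\sigma)}\prod_{a\in B}G_N^{-1}(\sigma_a,\sigma_{a^{-1}}),
\end{equation}
where $\sigma$ runs over the transition systems of $\G$.

\begin{lem}\label{lem:div}
Let $h$ be a vertex of an Eulerian graph and let $\mu\vdash n_h$. Suppose that $F(\sigma)$, as a function of $\sigma_h$ with the other transitions fixed, always lies in $V_\mu$. Then $c_\mu(N)$ divides $Z(F;N)$. In particular, $c_{(n_h)}(N)$ divides the circuit partition polynomial.
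\end{lem}

\begin{proof}
Fix the transitions away from $h$. They create some number $q$ of closed trails that avoid $h$, and they join the half-edges at $h$ according to some $\tau\in\M_{n_h}$. Then $N^{\cyc(\sigma)}=N^qG_N(\tau,\sigma_h)$, and summing over $\sigma_h$ produces the factor $c_\mu(N)$. For the last claim, note that $V_{(n_h)}$ consists of the constant functions.
\end{proof}

\subsection{Standing assumptions}

From now until the proof of Theorem \ref{thm:pole} is complete, $W$ satisfies the hypotheses of that theorem with $\varepsilon\le1$, and $L$ is large in terms of $r$. Summing the counts of subwords of length four shows that subwords of each smaller length are also equidistributed up to $O(\Delta)$. In particular,
\begin{equation}\label{eq:counts}
n_a=\frac{L}{2r}+O(\Delta),\qquad \#\{\text{edges of }\G\text{ from }h\text{ to }h'\}=\frac{L}{2r(2r-1)}+O(\Delta)\quad(h\ne h').
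\end{equation}
Put $s_a=s_{a^{-1}}=n_a-m$. Then $s_a=O(\Delta)=O(L^{4/7})$.

\section{The Martin invariant}\label{sec:martin}

\subsection{Positivity}

To \emph{split off} a pair $\{e,e'\}$ of an Eulerian graph $\Hh$ is to remove these two half-edges and merge their edges into one. Denote the result by $\Hh_{ee'}$. If the half-edge $e$ at $h$ does not belong to a loop, then sorting the transition systems by the partner of $e$ gives
\begin{equation}\label{eq:split}
J(\Hh;N)=\sum_{e'}J(\Hh_{ee'};N).
\end{equation}
Suppose instead that $e$ belongs to a loop, and let $\Hh^-$ be $\Hh$ without this loop. Pairing $e$ with the other half of the loop closes a trail. Each of the $\alpha(n_h-1)$ other partners yields a copy of $\Hh^-$. Hence
\begin{equation}\label{eq:loop}
J(\Hh;N)=\bigl(N+\alpha(n_h-1)\bigr)J(\Hh^-;N).
\end{equation}

Call a non-empty Eulerian graph \emph{thick} if $n_h\ge m$ at every vertex. By Lemma \ref{lem:div}, its circuit partition polynomial is divisible by $c_{(m)}(N)=\prod_{i=0}^{m-1}(N+\alpha i)$, which has a simple zero at $N_0$.

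\begin{defn}
The \textbf{Martin invariant} of a thick graph $\Hh$ is
\[
M(\Hh)=\frac{J(\Hh;N)}{c_{(m)}(N)}\bigg|_{N=N_0}.
\]
\end{defn}

For $2m$-regular undirected graphs, this agrees with the invariant of \cite{PY} up to a positive factor, and the next lemma is contained in \cite[Thm.~1.2]{PY}.

Edge-connectivity refers to the underlying undirected graph, and a graph with one vertex is considered $k$-edge-connected for all $k$. We need the following consequence of the splitting-off theorems. \emph{Let $h$ be a vertex of a loopless $2m$-edge-connected Eulerian graph with at least two vertices. Then there is a transition at $h$ such that splitting off all of its pairs and deleting $h$ leaves a $2m$-edge-connected graph.} For $\alpha=2$ this is due to Lov\'asz \cite[Problem 6.53]{Lo}. For $\alpha=1$ it is due to Mader \cite{Ma}, since an Eulerian digraph is $2m$-edge-connected in our sense exactly when it is $m$-arc-connected.

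\begin{lem}\label{lem:pos}
Every thick graph satisfies $M(\Hh)\ge0$. If $\Hh$ is also $2m$-edge-connected, then $M(\Hh)>0$.
\end{lem}

\begin{proof}
We induct on the number of edges. If $h$ is the only vertex, then $J=c_{(n_h)}$, so $M(\Hh)=\prod_{i=m}^{n_h-1}\alpha(i-m+1)>0$. Assume now that there are at least two vertices.

Suppose that there is a loop at $h$. If $n_h>m$, then $\Hh^-$ is thick and has the same cuts as $\Hh$. By \eqref{eq:loop}, $M(\Hh)=\alpha(n_h-m)M(\Hh^-)$, and we are done by induction. If $n_h=m$, apply Lemma \ref{lem:div} at another vertex to see that $c_{(m)}$ divides $J(\Hh^-;N)$. Then \eqref{eq:loop} gives $M(\Hh)=0$. In this case at most $2m-2$ edges join $h$ to the other vertices, so $\Hh$ is not $2m$-edge-connected.

Finally, suppose that there are no loops, and pick a vertex $h$. Then $M(\Hh)=\sum M(\Hh')$, where $\Hh'$ runs over the graphs obtained by splitting off a whole transition at $h$ and deleting $h$. These graphs are thick and have fewer edges. If $\Hh$ is $2m$-edge-connected, then so is at least one of them.
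\end{proof}

\begin{cor}\label{cor:pos}
The Whitehead graph satisfies $M(\G)>0$. Hence $J(\G;N)$ has a simple zero at $N_0$.
\end{cor}

\begin{proof}
The cut around a single vertex $h$ has $2n_h\ge2m$ edges. By \eqref{eq:counts}, a cut with $i$ vertices on one side has $\frac{i(2r-i)}{2r-1}\cdot\frac Lr+O(\Delta)$ edges. For $2\le i\le2r-2$ we have $i(2r-i)\ge4r-4>2r-1$, so this exceeds $L/r\ge2m$.
\end{proof}

\subsection{Prescribing some of the transitions}

For a function $F$ on the transition systems of $\G$ with $Z(F;N_0)=0$, define
\[
\Ll(F)=\lim_{N\to N_0}\frac{Z(F;N)}{J(\G;N)}.
\]
The limit exists by Corollary \ref{cor:pos}, and $\Ll$ is linear with $\Ll(1)=1$.

Let $\pi$ be a set of disjoint pairs of $\G$, and let $\one_\pi(\sigma)$ indicate that $\sigma$ contains all of them. The pairs of $\pi$ link some of the edges into trails. Let $\kappa(\pi)$ be the number of these trails that are closed. Let $\G_\pi$ be obtained from $\G$ by deleting the closed trails and replacing each open trail by a single edge. Then $Z(\one_\pi;N)=N^{\kappa(\pi)}J(\G_\pi;N)$.

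\begin{prop}\label{prop:marg}
Suppose that $\pi$ has at most $s_h$ pairs at each vertex $h$. Then
\[
\Ll(\one_\pi)=N_0^{\kappa(\pi)}\,\frac{M(\G_\pi)}{M(\G)}\qquad\text{and}\qquad|\Ll(\one_\pi)|\le L^{\kappa(\pi)}(C/L)^{|\pi|}.
\]
\end{prop}

\begin{proof}
The graph $\G_\pi$ is thick, which gives the equality. Since $|N_0|\le L$, it remains to prove that $M(\G_\pi)\le(C/L)^{|\pi|}M(\G)$.

Let $g,g'\ne h$ be vertices, possibly equal to each other. The \emph{move} $(g,h,g')$ replaces an edge $g\to h$ and an edge $h\to g'$ by an edge $g\to g'$. It lowers $n_h$ by one and changes no other degree. Let $\Hh$ be a thick graph with $n_h>m$ and with at least $L/C$ edges from any vertex to any other. Apply \eqref{eq:split} to the half-edge at $h$ of an edge $g\to h$. All the graphs on the right are thick, so their Martin invariants are non-negative by Lemma \ref{lem:pos}. At least $L/C-1$ of them are isomorphic to the result $\Hh'$ of the move. Hence
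\begin{equation}\label{eq:move}
M(\Hh')\le(C/L)\,M(\Hh).
\end{equation}

We claim that the edge multiplicities of $\G_\pi$ can be reached from those of $\G$ by moves. A $2$-cycle $h\to h'\to h$ is deleted by performing $(g,h,h')$ and then $(g,h',h)$, for any third vertex $g$. Now consider one of the trails, with successive vertices $h_0,\ldots,h_u$. Consecutive vertices are distinct, because $\G$ has no loops. If $u\ge3$, apply the move $(h_0,h_1,h_2)$ when $h_2\ne h_0$, and delete the initial $2$-cycle when $h_2=h_0$. Either step leaves a shorter trail with the same endpoints, in which consecutive vertices are still distinct. We thus reach $u\le2$. An open trail then needs at most one further move, and a closed trail has become a $2$-cycle. This proves the claim.

Comparing degrees, the number of moves at $h$ is the number of pairs of $\pi$ at $h$. So there are $|\pi|=O(\Delta)$ moves in total, and $n_h>m$ before each move at $h$. By \eqref{eq:counts}, the multiplicities between distinct vertices remain at least $L/C$ throughout. Therefore \eqref{eq:move} applies at every step.
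\end{proof}

\section{The top Laurent coefficient}\label{sec:laurent}

For $\mu\vdash n$, let $K_\mu(\sigma,\tau)$ be $|\M_n|$ times the matrix of the orthogonal projection onto $V_\mu$. Thus $K_{(n)}=1$. For a tuple $\bmu=(\mu^a)_{a\in B}$ with $\mu^a\vdash n_a$, put
\[
K_{\bmu}(\sigma)=\prod_{a}K_{\mu^a}(\sigma_a,\sigma_{a^{-1}}),\qquad k_a=n_a-\mu^a_1,\qquad k=k(\bmu)=\sum_ak_a.
\]
By Fact \ref{fact:wg} and \eqref{eq:wg},
\begin{equation}\label{eq:expansion}
\T_W(N)=\sum_{\bmu}\frac{Z(K_{\bmu};N)}{\prod_a|\M_{n_a}|\,c_{\mu^a}(N)}.
\end{equation}
The term with $k=0$ is
\begin{equation}\label{eq:main}
\T^0_W(N)=\frac{J(\G;N)}{\prod_a|\M_{n_a}|\,c_{(n_a)}(N)}.
\end{equation}
By Corollary \ref{cor:pos}, it has a pole of order exactly $r-1$ at $N_0$.

\begin{lem}\label{lem:order}
Let $m'\ge m$ be an integer, and let $j(\bmu)$ be the number of $a\in B$ with $\mu_1^a\ge m'$. At $N=-\alpha(m'-1)$, the term of $\bmu$ in \eqref{eq:expansion} has a pole of order at most $\max(0,j(\bmu)-1)$.
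\end{lem}

\begin{proof}
The factor of $c_\mu$ belonging to the box $(i,j)$ vanishes at this point exactly when $\alpha(j-m')=i-1$. If $i\ge2$, this forces $j>m'$ and so $|\mu|>2m'$, whereas $n_a<2m$. So $c_{\mu^a}$ has a simple zero if $\mu_1^a\ge m'$, and no zero otherwise. The denominator thus vanishes to order $j(\bmu)$. If $j(\bmu)\ge1$, the numerator vanishes as well, by Lemma \ref{lem:div}.
\end{proof}

\begin{prop}\label{prop:laurent}
We have
\[
\lim_{N\to N_0}\frac{\T_W(N)}{\T_W^0(N)}=1+\sum_{\bmu}R_{\bmu}\,\Ll(K_{\bmu}),\qquad|R_{\bmu}|\le(C\Delta/L)^{k(\bmu)}.
\]
The sum is over the tuples $\bmu$ with $k(\bmu)\ge1$ and $k_a\le s_a$ for all $a$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:order} with $m'=m$. Since $r\ge2$, only the tuples with all $\mu_1^a\ge m$, that is, with all $k_a\le s_a$, contribute to the limit. Such a tuple contributes $R_{\bmu}\Ll(K_{\bmu})$, where $R_{\bmu}$ is the value at $N_0$ of $\prod_ac_{(n_a)}/c_{\mu^a}$.

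Cancel the factors that come from the first row of $\mu^a$. In the numerator there remain the $k_a$ factors $\alpha(j-m)$ with $n_a-k_a<j\le n_a$, and each is at most $\alpha s_a$. In the denominator there remain $k_a$ factors $\alpha(j-m)-(i-1)$ with $i\ge2$ and $j\le s_a$, and each has absolute value at least $\alpha(m-s_a)$. The bound follows from \eqref{eq:counts}.
\end{proof}

\begin{example}
Take $\alpha=1$ and $W=([x,y]^2)$ in rank two. This word is too short for the standing assumptions, but it illustrates the formula. Here $n_x=n_y=m=2$, so the sum in Proposition \ref{prop:laurent} is empty. The graph $\G$ is a doubled directed $4$-cycle, so $J(\G;N)=8N(N+1)$ and $\T^0_W=\frac2{N(N+1)}$. The residue at $N_0=-1$ is $-2$. This agrees with the known value $\T_W=\frac{-4}{N^3-N}$ from \cite{MP19}.
\end{example}

\section{The projections as averages of finite differences}\label{sec:diff}

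In this section we fix $a\in B$, write $n=n_a$, and consider $\mu=(n-k,\nu)$ with $\nu\vdash k$ and $1\le k\le n/10$.

Take $2k$ \emph{slots}, and give each slot $l$ a \emph{pool} $P_l\subseteq\Omega_a$. If $\alpha=2$, every pool is $\Omega_a$. If $\alpha=1$, then $k$ of the pools consist of the positions carrying $a$, and the other $k$ of the positions carrying $a^{-1}$. We identify $\M_k$ with the matchings of the slots, where for $\alpha=1$ matched slots must have different pools. A \emph{frame} $\z$ assigns to every slot $l$ two positions $z_l^0,z_l^1\in P_l$, so that all $4k$ positions are distinct. For $\rho\in\M_k$ and $\epsilon\in\{0,1\}^{2k}$, put
\[
\pi(\z,\rho,\epsilon)=\bigl\{\{z_l^{\epsilon_l},z_{l'}^{\epsilon_{l'}}\}:\{l,l'\}\in\rho\bigr\},\qquad f_{\z,\rho}=\sum_\epsilon(-1)^{|\epsilon|}\,\one_{\pi(\z,\rho,\epsilon)},
\]
where $|\epsilon|=\sum_l\epsilon_l$. We regard $f_{\z,\rho}$ as a function on $\M_n$.

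\begin{prop}\label{prop:diff}
There are real numbers $\gamma(\rho,\rho')$, for $\rho,\rho'\in\M_k$, such that
\[
K_\mu(\sigma,\tau)=\sum_{\rho,\rho'}\gamma(\rho,\rho')\,\E_\z\bigl[f_{\z,\rho}(\sigma)f_{\z,\rho'}(\tau)\bigr],\qquad\sum_{\rho,\rho'}|\gamma(\rho,\rho')|\le C^kn^{3k}k^{-k/2},
\]
where $\z$ is a uniformly random frame.
\end{prop}

\begin{proof}
Let $v\in V_\nu\subseteq\mathbb{R}[\M_k]$ satisfy $\sum_\rho v(\rho)^2=1$, and put $f_{\z,v}=\sum_\rho v(\rho)f_{\z,\rho}$.

We first show that $f_{\z,v}\in V_\mu$. Suppose that its component in $V_\lambda$ is non-zero. For fixed $\epsilon$, consider the subgroup $\Sym_k\times\Sym_{n-k}$ that permutes the selected positions among themselves and the other positions among themselves. The map $v\mapsto\sum_\rho v(\rho)\one_{\pi(\z,\rho,\epsilon)}$ is equivariant for this subgroup, with $\Sym_{n-k}$ acting trivially on $V_\nu$. So the restriction of $V_\lambda$ contains $V_\nu\boxtimes\mathrm{triv}$, and Pieri's rule gives $\lambda_{i+1}\le\nu_i$ for all $i\ge1$.

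On the other hand, $f_{\z,v}$ is negated by each of the disjoint transpositions $(z_l^0\;z_l^1)$, and hence so is its component in $V_\lambda$. If a non-zero vector of a Specht module is negated by $p$ disjoint transpositions, then the diagram has at least $p$ boxes outside its first row. Indeed, every tabloid in the support of the vector is moved by each of the transpositions. Apply this with $p=2k$ if $\alpha=2$, and with $p=k$ in the first factor if $\alpha=1$. In both cases we get $n-\lambda_1\ge k$. Together with the previous inequalities, this forces $\lambda=\mu$.

Next we bound from below $\|f_{\z,v}\|^2$, the mean of $f_{\z,v}^2$ over $\M_n$. Let $A_\rho$ be the event that $\sigma$ contains $\pi(\z,\rho,0)$ and matches no two of the positions $z_l^1$ to each other. These events are disjoint, and $f_{\z,v}=v(\rho)$ on $A_\rho$. The first condition has probability at least $(2n)^{-k}$. Given the first, the second has probability at least $2^{-2k}$, as one sees by revealing the partners of the $z^1_l$ one at a time. Hence
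\begin{equation}\label{eq:norm}
\|f_{\z,v}\|^2\ge(8n)^{-k}.
\end{equation}

The group $\Sym_n$ acts transitively on frames, and $V_\mu$ is absolutely irreducible. So Schur's lemma gives
\[
\E_\z\bigl[f_{\z,v}(\sigma)f_{\z,v}(\tau)\bigr]=\frac{\|f_{\z,v}\|^2}{\dim V_\mu}K_\mu(\sigma,\tau),
\]
where the norm does not depend on $\z$. Sum this over an orthonormal basis of $V_\nu$. We obtain the required identity with
\[
\gamma=\frac{\dim V_\mu}{\sum_v\|f_{\z,v}\|^2}\,E_\nu,
\]
where $E_\nu$ is the matrix of the orthogonal projection of $\mathbb{R}[\M_k]$ onto $V_\nu$. By Cauchy--Schwarz, the absolute values of the entries of $E_\nu$ add up to at most $|\M_k|\sqrt{\dim V_\nu}\le(2k)^{3k/2}$. Counting standard tableaux according to the entries outside the first row gives $\dim V_\mu\le\binom{2n}{2k}\dim V_\nu$. With \eqref{eq:norm}, we conclude that
\[
\sum|\gamma|\le(en/k)^{2k}(8n)^k(2k)^{3k/2}\le C^kn^{3k}k^{-k/2}.\qedhere
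\]
\end{proof}

\section{Cancellation from the equidistribution of subwords}\label{sec:cancel}

Fix integers $0\le k_a\le s_a$ with $k=\sum_ak_a\ge1$. Then $k=O(\Delta)$, and in particular $2k<L^{2/3}$. For each $a\in B$ take $2k_a$ slots as in \S\ref{sec:diff}, two matchings $\rho_a,\rho_{a^{-1}}\in\M_{k_a}$, and a uniformly random frame $\z_a$. The frames are independent, and we write $\z=(\z_a)_a$. A generator with $k_a=0$ contributes the factor $1$ below. Put
\[
\Xi=\E_\z\,\Ll\Bigl(\prod_{a\in B}f_{\z_a,\rho_a}(\sigma_a)\,f_{\z_a,\rho_{a^{-1}}}(\sigma_{a^{-1}})\Bigr),\qquad\delta=\frac\Delta L+\sqrt{\frac kL}.
\]
Note that $\delta\le1$.

\begin{prop}\label{prop:cancel}
$|\Xi|\le C^kL^{-2k}\delta^{4k/3}$.
\end{prop}

The proof takes up the rest of this section.

\subsection{Expansion into chains}

There are $2k$ slots in total. A slot $l$ of the generator $a$ has two \emph{ends}, $(l,a)$ and $(l,a^{-1})$, which lie at the vertices $a$ and $a^{-1}$ respectively. The matchings $\rho_h$ arrange the $4k$ ends in $2k$ couples, which we call \emph{$\rho$-pairs}. The two ends of a $\rho$-pair lie at the same vertex.

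Let $\epsilon$ assign $0$ or $1$ to every end. The end $e=(l,h)$ then \emph{selects} the half-edge at $h$ owned by the position $z_l^{\epsilon_e}$. The $\rho$-pairs turn the selected half-edges into a set $\pi(\z,\epsilon)$ of $2k$ disjoint pairs of $\G$, with $k_a$ of them at each of $a$ and $a^{-1}$. By definition,
\[
\Xi=\E_\z\sum_\epsilon(-1)^{|\epsilon|}\,\Ll\bigl(\one_{\pi(\z,\epsilon)}\bigr).
\]

Say that two ends are \emph{linked} if they select the two halves of one edge. The links form a partial matching $\Lambda(\z,\epsilon)$ of the ends. Since $\G$ has no loops, a link joins ends at different vertices. From now on $\Lambda$ denotes any partial matching of the ends with this property, and its elements are called links. Let $\kappa(\Lambda)$ be the number of cycles that alternate between links of $\Lambda$ and $\rho$-pairs. Each such cycle has at least two links, so
\begin{equation}\label{eq:kappa}
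\kappa(\Lambda)\le|\Lambda|/2.
\end{equation}
Let $\bt(\z,\epsilon)$ be the function that records, for every end, the type of the half-edge it selects.

For $\pi=\pi(\z,\epsilon)$ we have $\kappa(\pi)=\kappa(\Lambda(\z,\epsilon))$. Moreover, the edge multiplicities of $\G_\pi$ are determined by $\Lambda(\z,\epsilon)$ and $\bt(\z,\epsilon)$. (When $\alpha=1$, the directions are determined by the pools.) By Proposition \ref{prop:marg}, we may therefore write
\[
\Ll(\one_{\pi(\z,\epsilon)})=\Psi\bigl(\Lambda(\z,\epsilon),\bt(\z,\epsilon)\bigr),\qquad|\Psi(\Lambda,\bt)|\le C^kL^{\kappa(\Lambda)-2k},
\]
where $\Psi(\Lambda,\bt)=0$ for arguments that never occur. Define
\[
\widehat\Psi(\Lambda,\bt)=\sum_{\Lambda'\subseteq\Lambda}(-1)^{|\Lambda\setminus\Lambda'|}\Psi(\Lambda',\bt).
\]
Since $\kappa$ is monotone under inclusion,
\begin{equation}\label{eq:psihat}
|\widehat\Psi(\Lambda,\bt)|\le C^kL^{\kappa(\Lambda)-2k}.
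\end{equation}
M\"obius inversion gives
\begin{equation}\label{eq:xi}
\Xi=\sum_{\Lambda,\bt}\widehat\Psi(\Lambda,\bt)\,\E_\z[\Phi_{\Lambda,\bt}(\z)],\qquad\Phi_{\Lambda,\bt}(\z)=\sum_\epsilon(-1)^{|\epsilon|}\,\one\bigl[\Lambda\subseteq\Lambda(\z,\epsilon),\ \bt(\z,\epsilon)=\bt\bigr].
\end{equation}

Fix $\Lambda$ and $\bt$. We may assume that $\bt$ assigns to each linked end the vertex of its partner, since otherwise $\Phi_{\Lambda,\bt}=0$. The type conditions at linked ends are then redundant.

Consider the graph whose vertices are the slots and whose edges are the links of $\Lambda$. Its components, which we call \emph{chains}, are paths and cycles. Write $u_c$ and $o_c$ for the numbers of slots and of links in a chain $c$. A chain is \emph{short} if it is a path with one or two slots. Let $b(\Lambda)$ be the number of short chains. A short chain has $o_c+1=u_c$, a longer path has $o_c=u_c-1\ge2u_c/3$, and a cycle has $o_c=u_c$. Summing over the chains gives
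\begin{equation}\label{eq:exponent}
|\Lambda|+b(\Lambda)\ge4k/3.
\end{equation}

The conditions that define $\Phi_{\Lambda,\bt}$ make sense even when the positions $z_l^i$ are not distinct. Each condition involves a single chain, so
\[
\Phi_{\Lambda,\bt}=\prod_c\Phi_c,
\]
where $\Phi_c$ is the analogous signed sum over the values of $\epsilon$ at the ends of $c$. It depends only on the $2u_c$ \emph{variables} $z_l^i$ with $l\in c$.

\subsection{A single chain}

Let $\E'$ denote expectation when all the variables $z_l^i$ are independent and uniform in their pools. Every pool has at least $L/C$ elements.

\begin{lem}\label{lem:chain}
Every chain satisfies $\E'|\Phi_c|\le C^{u_c}L^{-o_c}$. Every short chain satisfies $|\E'\Phi_c|\le C(\Delta/L)L^{-o_c}$.
\end{lem}

\begin{proof}
Fix one of the $4^{u_c}$ choices of $\epsilon$ on $c$. Each link is a constraint on two variables, under which either one determines the other. If these constraints form a forest on the variables, then they all hold with probability at most $(C/L)^{o_c}$. Otherwise, $c$ is a cycle and each of its slots uses the same variable at both ends. In that case the constraints say that these $u_c$ positions are consecutive and go all the way around one of the words of $W$. This is impossible, as $u_c\le2k<L^{2/3}$. The first claim follows.

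Suppose that $c$ is a single slot of the generator $a$, with no link. Let $g,g'$ be the indicator functions, on the pool, of the types prescribed at its two ends. Then
\[
\Phi_c=\bigl(g(z^0)-g(z^1)\bigr)\bigl(g'(z^0)-g'(z^1)\bigr),\qquad\E'\Phi_c=2\,\mathrm{Cov}(g,g').
\]
The two types of a position record the letters before and after it. Subwords of length three are equidistributed up to $O(\Delta)$. So the joint law of the two types is within $O(\Delta/L)$ of the uniform law on $(B^\pm\setminus\{a\})\times(B^\pm\setminus\{a^{-1}\})$. Hence the covariance is $O(\Delta/L)$.

Finally, suppose that $c$ consists of two slots with pools $P,P'$, linked through ends at the vertices $h,h'$. For $p\in P$ and $p'\in P'$, write $p\sim p'$ if the half-edge of $p$ at $h$ and the half-edge of $p'$ at $h'$ form an edge. Let $g,g'$ be the indicators of the types prescribed at the two unlinked ends, and let $\bar g,\bar g'$ be their means. Denoting the variables of the two slots by $z^i$ and $y^j$, we have
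\[
\Phi_c=\bigl(g(z^0)-g(z^1)\bigr)\bigl(g'(y^0)-g'(y^1)\bigr)\sum_{i,j\in\{0,1\}}(-1)^{i+j}\one[z^i\sim y^j].
\]
The four terms have the same expectation, and so
\[
\E'\Phi_c=\frac{4}{|P||P'|}\sum_{p\sim p'}\bigl(g(p)-\bar g\bigr)\bigl(g'(p')-\bar g'\bigr).
\]
The sum runs over the occurrences in $W$ of at most two words of length two, namely $hh'^{-1}$ and $h'h^{-1}$. For each of these words, the types at the unlinked ends record the letters on either side of the occurrence. By the definition of $\Delta$, all $(2r-1)^2$ possibilities occur equally often up to $O(\Delta)$. Also, $\bar g$ and $\bar g'$ are within $O(\Delta/L)$ of their values for uniformly distributed types. So the sum is $O(\Delta)$, and $\E'\Phi_c=O(\Delta/L^2)$.
\end{proof}

\subsection{Making the positions distinct}

\begin{lem}\label{lem:distinct}
$|\E_\z\Phi_{\Lambda,\bt}|\le C^kL^{-|\Lambda|}\delta^{b(\Lambda)}$.
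\end{lem}

\begin{proof}
Under $\E'$, the $4k$ variables are distinct with probability at least $2^{-4k}$. So it suffices to bound the $\E'$-expectation of $\prod_c\Phi_c$ times the indicator that all variables are distinct.

For a short chain put $\phi_c=L^{o_c}\Phi_c$. Such a chain has at most four variables and at most one link. Fix $\epsilon$. The probability that the link (if there is one) holds and that some variable equals a given position is $O(L^{-o_c-1})$. The same bound holds for the probability that the link holds and that two variables of $c$ coincide. Here we use that the two positions of a link are never equal. Combining these remarks with Lemma \ref{lem:chain} and with $k/L\le\delta$, we find a constant $C_1\ge1$ such that
\begin{align}
\bigl|\E'\bigl[\phi_c\cdot\one[\text{the variables of $c$ are distinct and avoid $X$}]\bigr]\bigr|&\le C_1\delta,\label{eq:one}\\
\E'\bigl[|\phi_c\phi_{c'}|\cdot\one[\text{$c$ meets $c'$}]\bigr]&\le C_1/L.\label{eq:two}
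\end{align}
Here $X$ is any set of at most $4k$ positions, $c\ne c'$ are short chains, and two chains \emph{meet} if a variable of one equals a variable of the other.

Let $S$ be a set of short chains with $v(S)$ variables in total. For each $c\in S$, let $X_c$ be a set of at most $4k-v(S)$ positions. Let $A(S)$ be the $\E'$-expectation of $\prod_{c\in S}\phi_c$ times the indicator that all these variables are distinct and that those of each $c$ avoid $X_c$. We claim that
\begin{equation}\label{eq:A}
|A(S)|\le(2C_1\delta)^{|S|}
\end{equation}
for every choice of the sets $X_c$.

This is trivial for empty $S$, and we argue by induction. Pick $c_0\in S$, order the other chains, and write
\[
\one[c_0\text{ meets no other chain}]=1-\sum_{c\ne c_0}\one[c\text{ is the first chain that meets }c_0].
\]
The term $1$ decouples $c_0$ from the other chains. By \eqref{eq:one} and induction, it contributes at most $C_1\delta(2C_1\delta)^{|S|-1}$.

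In the term indexed by $c$, condition on the variables of $c_0$ and of $c$. The remaining chains must avoid the positions of $c$, and those that precede $c$ must also avoid the positions of $c_0$. So what remains has the form $A(S\setminus\{c_0,c\})$, with enlarged sets that still obey the size restriction. By \eqref{eq:two} and induction, the term is at most $(C_1/L)(2C_1\delta)^{|S|-2}$. There are at most $2k$ such terms, and $k/L\le\delta^2$. Hence
\[
|A(S)|\le(2C_1^2+2C_1)\,\delta^2(2C_1\delta)^{|S|-2}\le(2C_1\delta)^{|S|},
\]
which proves \eqref{eq:A}.

Now condition on the variables of the chains that are not short. Apply \eqref{eq:A} to the set of all short chains, taking each $X_c$ to be the set of the positions conditioned on. Then bound the other chains by the first part of Lemma \ref{lem:chain}. Since $\sum_co_c=|\Lambda|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cancel}]
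There are at most $(2r)^{4k}$ functions $\bt$. By \eqref{eq:psihat}, \eqref{eq:xi} and Lemma \ref{lem:distinct},
\[
|\Xi|\le C^kL^{-2k}\sum_\Lambda L^{\kappa(\Lambda)-|\Lambda|}\,\delta^{b(\Lambda)}.
\]
We count the matchings $\Lambda$ with $|\Lambda|=o$ and $\kappa(\Lambda)=\kappa$. Remove one link from each alternating cycle. There are at most $2^{4k}(4k)^{o-\kappa}$ possibilities for the remaining links. Together with the $\rho$-pairs they form at most $2k$ paths, and $\Lambda$ is recovered by choosing which of these paths to close. So the count is at most $C^kk^{o-\kappa}$.

By \eqref{eq:kappa} we have $(k/L)^{o-\kappa}\le\delta^{2(o-\kappa)}\le\delta^o$. By \eqref{eq:exponent} we have $b(\Lambda)\ge4k/3-o$. So each of the at most $(2k+1)^2$ values of $(o,\kappa)$ contributes at most $C^k\delta^{4k/3}$ to the sum.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:pole}]
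Put $\eta=\Delta L^{-4/7}$, so that $\eta\le\varepsilon\le1$. Consider a tuple $\bmu$ from the sum in Proposition \ref{prop:laurent}. Expand each $K_{\mu^a}$ with $k_a\ge1$ by Proposition \ref{prop:diff}, and apply Proposition \ref{prop:cancel} to each resulting term. Using $\prod_ak_a^{k_a}\ge(k/r)^k$, we get
\[
|R_{\bmu}\Ll(K_{\bmu})|\le\Bigl(\frac{C\Delta}L\Bigr)^k\cdot L^{3k}k^{-k/2}\cdot L^{-2k}\delta^{4k/3}=\Bigl(\frac{C\Delta\,\delta^{4/3}}{\sqrt k}\Bigr)^k.
\]
Since $1\le k\le C\Delta$,
\[
\frac{\Delta\,\delta^{4/3}}{\sqrt k}\le C\Bigl(\frac{\Delta^{7/3}}{L^{4/3}}+\frac{\Delta k^{1/6}}{L^{2/3}}\Bigr)\le C\bigl(\eta^{7/3}+\eta^{7/6}\bigr)\le C\eta^{7/6}.
\]
At most $C^k$ tuples $\bmu$ have a given value of $k$. So if $\varepsilon$ is small enough, summing a geometric series yields
\begin{equation}\label{eq:final}
\lim_{N\to N_0}\frac{\T_W(N)}{\T^0_W(N)}=1+O\bigl(\eta^{7/6}\bigr).
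\end{equation}
After decreasing $\varepsilon$ once more, the right side is non-zero. As $\T_W^0$ has a pole of order exactly $r-1$ at $N_0$, so does $\T_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
In a uniformly random reduced word, the successive subwords of length four form an irreducible aperiodic finite Markov chain with uniform stationary law. The word is cyclically reduced with probability at least $2/3$. Hoeffding's inequality for Markov chains \cite{GO} therefore gives $c>0$ such that, for large $\ell$, a random cyclically reduced word of length $\ell$ satisfies
\begin{equation}\label{eq:good}
\Delta(w)\le\tfrac12\varepsilon\ell^{4/7}
\end{equation}
with probability at least $1-\exp(-c\ell^{1/7})$.

Let $w$ satisfy \eqref{eq:good}, and take $W=(w,w^{-1})$. This tuple is admissible for both values of $\alpha$. It has $L=2\ell$ and $\Delta(W)\le2\Delta(w)$, so Theorem \ref{thm:pole} applies. For large $N$, the value $\T_W(N)$ is $\E_w[|\tr|^2]$ on $\U(N)$ if $\alpha=1$, and on $\Or(N)$ if $\alpha=2$. By the duality of Magee and Puder \cite[Thm.~1.2]{MP24}, the corresponding moment on $\Sp(N)$ is, for large $N$, the orthogonal rational function evaluated at $-2N$. All three rational functions have a pole, so each takes the value $1$ only finitely often.

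The moment on $\mathrm{SU}(N)$ equals the moment on $\U(N)$, because $|\tr(w)|^2$ is unchanged when the matrices are multiplied by scalars of modulus one. Polynomials of degree less than $N$ have the same integral over $\mathrm{SO}(N)$ as over $\Or(N)$, so these two moments also agree for large $N$. Finally, under the Haar measure $\E[|\tr|^2]=1$ for all these groups when $N\ge3$, since the standard representation is irreducible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:more}]
By the previous proof we may assume \eqref{eq:good} in (1) and (3), where we again take $W=(w,w^{-1})$.

(1) Every box $(i,j)$ of a partition of $n$ has $ij\le n$, and there are at most $n(1+\log n)$ such boxes. Since $\sum_an_a=\ell$, formula \eqref{eq:expansion} gives $\T_W$ a denominator of degree at most $D=\ell(1+\log\ell)$. So the non-zero rational function $\T_W-1$ has degree at least $-D$. On $\U(N)$, the function $|\tr|^2-1$ is a stable irreducible character. On $\Or(N)$ and $\Sp(N)$ it is a sum of two. All of these have dimension of order $N^2$, so in each family one of them has $\beta\le D/2$.

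(2) By Sharp's local limit theorem \cite{Sh}, the number $Q_\ell$ of elements of $[\F,\F]$ of even length $\ell$ is asymptotic to a positive constant times $(2r-1)^\ell\ell^{-r/2}$. At most $(2r-1)Q_{\ell-2}$ of them fail to be cyclically reduced. So the event we condition on has probability at least a constant times $\ell^{-r/2}$, and \eqref{eq:good} still holds with probability tending to $1$. Now apply Theorem \ref{thm:pole} with $\alpha=1$ and $W=(w)$.

(3) If $m'>m$, then some generator has $n_a<m'$. By Lemma \ref{lem:order}, $\T_W$ then has a pole of order at most $r-2$ at $-\alpha(m'-1)$. So $m$ is the largest integer $m'$ for which $\T_W$ has a pole of order $r-1$ at $-\alpha(m'-1)$. Two words that satisfy \eqref{eq:good} and have different values of $m$ thus give different rational functions.

It remains to see that two independent words are unlikely to have the same $m$. Each $n_a$ obeys the central limit theorem for Markov chains. The limiting variance is positive, because the frequency of $a^{\pm1}$ differs between the cycles $aaa\cdots$ and $bbb\cdots$ of the chain, where $b\ne a$ is another generator. So the largest atom in the law of $n_a$ tends to $0$, and the same is true of $m=\min_an_a$.
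\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{The remaining words.} Question \ref{q:main} remains open in general. Lemma \ref{lem:pos} requires only edge-connectivity, but the comparison between $\T_W$ and $\T_W^0$ requires the $n_a$ to be close together and the subwords to be well distributed. Without these assumptions the terms of Proposition \ref{prop:laurent} need not be small, and we do not know how to exclude exact cancellation. Moreover, once some $n_a$ is well above $2m$, diagrams with several long rows enter and may raise the order of the pole.

\paragraph{Linear discrepancy.} Does Theorem \ref{thm:pole} hold when $\Delta(W)\le\varepsilon L$? This would make the proportion of exceptions in Theorem \ref{thm:generic} exponentially small. We do not expect \eqref{eq:final} to hold in that range, so the error terms would have to be resummed.

\paragraph{The order of the pole.} For surface words, the expected value of an irreducible character is either zero or $\pm(\dim\chi)^{1-\pi(w)}$. A simple zero of the dimension polynomial then gives a pole of order $\pi(w)-1$, which is the order found here for generic words. Does every non-primitive word that is not a proper power have a stable character whose expectation has a pole of order at least $\pi(w)-1$? A positive answer would settle Question \ref{q:main}.

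\end{document}
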